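\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\vol}{vol}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{defi}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}

\title{Apparent Singularities and Denominators\\
of Solutions of Linear Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

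\begin{abstract}
Abramov, Barkatou and van Hoeij showed that the apparent singularities of a
linear difference operator $L$ can be removed by passing to a left multiple.
They conjectured that all singularities can be removed if the sequences that
solve $L$ have only finitely many primes in their denominators. We prove this
conjecture in a sharp quantitative form. Over a number field, the number of
primes in the denominators of the terms of index at most $N$ in absolute value
has order $1$, $N/\log N$ or $N$, according as the non-apparent singularities
are absent, all rational, or not all rational. We extend the conjectured
criterion to complex coefficients. We also prove that the denominators are
bounded exactly when $L$ has a left multiple with integer-valued polynomial
coefficients that is monic at both ends.
\end{abstract}

\section{Introduction}

The singularities of a linear difference operator can be read off from its
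coefficients, whereas the denominators of its solutions show up only when the
recurrence is run. In this paper we show how each controls the other.

Write $Ey(z)=y(z+1)$ and consider
\[
 L=a_d(z)E^d+\cdots+a_0(z)\in\C[z,E],\qquad d\ge1,\quad a_0a_d\neq0,
\]
where $\gcd(a_0,\dots,a_d)=1$. By a {\em left multiple} of $L$ we mean an
operator $RL\in\C[z,E]$ with $R\in\C(z)[E]$. The following terminology comes
from \cite{ABH}.

\begin{defi}
The roots of $a_0(z)$ are the $t$-{\em singularities} of $L$, and those of
$a_d(z-d)$ are its $l$-{\em singularities}. A $t$-(resp.\ $l$-)singularity is
{\em apparent} if every meromorphic solution that is holomorphic on some right
(resp.\ left) half-plane is holomorphic at that point too. A left multiple of
$L$ is a {\em complete} $t$-, $l$- or $lt$-{\em desingularization} if its
coefficient of $E^0$, its leading coefficient, or both, respectively, are
non-zero constants.
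\end{defi}

The main theorem of Abramov, Barkatou and van Hoeij \cite[Theorem 4]{ABH}
provides a left multiple that retains, at either end, only non-apparent
singularities of $L$. It follows that a complete $lt$-desingularization exists
if and only if all singularities are apparent. The same holds for $t$- and for
$l$-singularities separately \cite[Proposition 6]{ABH}.

Now let $K\subset\C$ be a field containing the coefficients of the $a_i$. Take
an integer $N_1$ above all integer singularities and an integer $N_2$ below
them. Let $u_1,\dots,u_d$ be a basis of the $K$-valued sequences that satisfy
$L(y)=0$ on $n\ge N_1$, and let $v_1,\dots,v_d$ be such a basis on $n\le N_2$.

\begin{defi}
Suppose that $K$ is a number field. Let $P$ be the set of prime ideals of $K$
at which some term $u_i(n)$ or $v_i(n)$ has negative valuation. Let $\omega(N)$
be the number of those that arise from terms with $|n|\le N$. The operator $L$
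is {\em smooth} if $P$ is finite.
\end{defi}

An operator with a complete $lt$-desingularization is smooth. For $K=\Q$ the
converse is the conjecture of \cite[Section 4.3]{ABH}; to our knowledge it has
remained open. Our main theorem (Theorem \ref{main}) proves it over every
number field, and shows that the singularities which survive desingularization
determine the order of $\omega(N)$:
\[
\begin{array}{ll}
\omega(N)=O(1) & \mbox{if all singularities are apparent,}\\[2pt]
\omega(N)\asymp N/\log N & \mbox{if some are non-apparent, and these are all rational,}\\[2pt]
\omega(N)\asymp N & \mbox{if some non-apparent singularity is irrational.}
\end{array}
\]
Here $f\asymp g$ means that $f/g$ lies between two positive constants for all
large $N$. Thus the hypothesis $\omega(N)=o(N/\log N)$ already yields a
complete $lt$-desingularization, and $o$ cannot be replaced by $O$.

We derive two further results. For arbitrary $L\in\C[z,E]$, a complete
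$lt$-desingularization exists if and only if all terms of the $u_i$ and $v_i$
lie in a finitely generated ring (Theorem \ref{complex}). Over a number field,
we determine which primes have to be inverted to obtain such a
desingularization with integer-valued coefficients (Theorem \ref{integral}).

The proofs rest on a simple observation. Modulo a large prime, a sequence runs
again and again into the singularities of $L$. If its fundamental matrix is
invertible modulo the prime on arrival, then a pole at the singularity produces
a denominator. The difficulty is that earlier singularities may have supplied
powers of the prime that cancel this denominator. We deal with this by
following the determinant in both directions (Propositions \ref{rational} and
\ref{irrational}).

Section \ref{last} discusses earlier work and a density question that we settle
only in part. The appendix treats sequences that extend in one direction only.

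\section{The matrices $T_k$ and the products $W(n)$}

\subsection{Good and bad classes}

With $Y(z)=(y(z),\dots,y(z+d-1))^{T}$, the equation $L(y)=0$ becomes
$Y(z+1)=A(z)Y(z)$, where $A$ is the companion matrix. We have
$\det A=(-1)^da_0/a_d$, and the matrices $a_dA$ and $a_0A^{-1}$ are polynomial.
Define $T_k(z)$ for $k\in\Z$ by $T_0=I$ and $T_{k+1}(z)=A(z+k)T_k(z)$. Then
\begin{equation}\label{cocycle}
 Y(z+k)=T_k(z)Y(z),\qquad T_{j+k}(z)=T_j(z+k)T_k(z).
\end{equation}
If $\rho_k(z)$ denotes the first row of $T_k(z)$, then the rows of $T_k$ are
$\rho_k,\dots,\rho_{k+d-1}$, and
\begin{equation}\label{rho}
 a_d(z+k)\rho_{k+d}(z)+\cdots+a_0(z+k)\rho_k(z)=0 .
\end{equation}

After translating $z$ by an integer, we can fix an integer $w\ge1$ and a finite
set $\cA\subset\C$ with the following properties: $0\in\cA$, the elements of
$\cA$ are pairwise incongruent modulo $\Z$, and all roots of $a_0a_d$ lie in
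$\cA+\{0,\dots,w-1\}$. For $\alpha\in\cA$ let $m_\alpha$ be the order of
$\det T_w(z)$ at $z=\alpha$. This is the number of zeros minus the number of
poles of $a_0/a_d$ in $\alpha+\Z$. A matrix is {\em regular} at a point if none
of its entries has a pole there.

\begin{defi}
An element $\alpha\in\cA$ is {\em good} if $m_\alpha=0$ and $T_0,\dots,T_w$ are
regular at $\alpha$. Otherwise it is {\em bad}.
\end{defi}

We use the criterion of \cite[Propositions 2--5]{ABH}. In our notation it says
that a $t$-singularity $\sigma$ is apparent if and only if $\rho_{-k}$ is
regular at $\sigma+k$ for all large $k$. Symmetrically, an $l$-singularity
$\sigma$ is apparent if and only if $\rho_k$ is regular at $\sigma-k$ for all
large $k$.

\begin{Proposition}\label{classes}
Let $\alpha\in\cA$.
\begin{enumerate}
\item[a)] All $l$-singularities in $\alpha+\Z$ are apparent if and only if
$T_j$ is regular at $\alpha$ for $0\le j\le w$.
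\item[b)] All $t$-singularities in $\alpha+\Z$ are apparent if and only if
$T_jT_w^{-1}$ is regular at $\alpha$ for $0\le j\le w$.
\end{enumerate}
Hence $\alpha$ is bad if and only if $\alpha+\Z$ contains a non-apparent
singularity.
\end{Proposition}
\proof
For $n\le0$ the matrix $T_n$ is regular and invertible at $\alpha$. By
(\ref{cocycle}) and the criterion, an $l$-singularity $\alpha+n$ is therefore
apparent if and only if $\rho_n$ is regular at $\alpha$. Such an $n$ satisfies
$d\le n<w+d$, so $\rho_n$ is a row of one of $T_0,\dots,T_w$. This gives one
direction of a). For the other, note that $\rho_n$ is regular at $\alpha$ for
$n<d$. If $\alpha+n$ is not an $l$-singularity, then (\ref{rho}) shows that
$\rho_n$ is regular at $\alpha$ whenever its $d$ predecessors are. Induction on
$n$ completes the proof of a).

For $n\ge w$ the matrix $T_nT_w^{-1}$ is regular and invertible at $\alpha$. So
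a $t$-singularity $\alpha+n$, where necessarily $0\le n<w$, is apparent if and
only if $\rho_nT_w^{-1}$ is regular at $\alpha$. Now b) follows in the same way
by descending induction.

The conditions in a) and b) hold together exactly when all $T_j$ and $T_w^{-1}$
are regular at $\alpha$, that is, when $\alpha$ is good.
\qed

We collect the solutions in the matrices
\[
 \Phi(n)=T_{n-w}(w)\quad(n\ge w),\qquad \Phi(n)=T_n(0)\quad(n\le0).
\]
They satisfy $\Phi(w)=\Phi(0)=I$, and $\Phi(n+1)=A(n)\Phi(n)$ for $n\ge w$ and
for $n<0$. Apart from finitely many terms and a constant change of basis on
each side, their entries are the terms of the $u_i$ and $v_i$.

For a number field $K$, let $P(N)$ be the set of prime ideals at which some
$\Phi(n)$ with $|n|\le N$ is not integral. From now on we take
$P=\bigcup_NP(N)$ and $\omega(N)=\#P(N)$. This alters $P$ by a finite set, and
alters $\omega(N)$ and its argument by $O(1)$. A finite extension of $K$
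changes $\omega(N)$ by at most a bounded factor. None of these changes affects
the statements to be proved.

If $RL$ is a left multiple of $L$, then $R$ has only finitely many poles. Hence
$RL$ annihilates the $u_i$ and $v_i$ for all large $|n|$.

\subsection{Reduction modulo a prime ideal}\label{reduction}

Until the end of Section \ref{secirr}, $K$ is a number field containing $\cA$
and the coefficients of the $a_i$. The condition $\gcd(a_0,\dots,a_d)=1$ is not
used in this part. For a prime ideal $\p$ of $K$ we write $p$ for the rational
prime below it, $v_\p$ for its valuation, and $\cO_\p$ for its valuation ring.

Let $f$ be $\det T_w$, or a non-zero entry of one of the matrices $T_j$ and
$T_jT_w^{-1}$ with $0\le j\le w$. For $\alpha\in\cA$ write
\begin{equation}\label{factor}
 f=(z-\alpha)^e\,g_1/g_2,\qquad g_1,g_2\in K[z],\quad g_1(\alpha)g_2(\alpha)\ne0 .
\end{equation}
There is a finite set $S_0$ such that every $\p\notin S_0$ has the following
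properties.
\begin{enumerate}
\item The elements of $\cA$ and the coefficients of the $a_i$ lie in $\cO_\p$,
and the leading coefficients of $a_0$ and $a_d$ are units.
\item For $\alpha,\beta\in\cA$ and integers $|h|\le w$, the number
$\alpha-\beta+h$ is a unit unless it is $0$.
\item In each of the finitely many factorizations (\ref{factor}) we have
$g_1,g_2\in\cO_\p[z]$, and $g_1(\alpha)$ and $g_2(\alpha)$ are units.
\end{enumerate}
Let $\p\notin S_0$ and $x\in\cO_\p$. By property 1,
\begin{equation}\label{unit}
 A(x)\in\GL_d(\cO_\p)\quad\mbox{unless $x\equiv\alpha+i\pmod\p$ for some
 $\alpha\in\cA$, $0\le i<w$.}
\end{equation}
By property 3,
\begin{equation}\label{val}
 v_\p(f(x))=e\,v_\p(x-\alpha)\quad\mbox{if $x\equiv\alpha\pmod\p$ and $x\ne\alpha$.}
\end{equation}

Call an integer $k$ a {\em hit} of $\p$, of {\em type} $\alpha\in\cA$, if
$k\equiv\alpha\pmod\p$. By property 2 the type is unique, and distinct hits
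differ by more than $w$. Since $0$ is a hit, all other hits satisfy $|k|>w$.
For $s=\pm1$ and $n\ge0$ put
\[
 W(sn)=\prod_{k=1}^{n}\ \prod_{\alpha\in\cA}(sk-\alpha)^{s\,m_\alpha}\in K^* .
\]
As $n$ grows, $v_\p(W(sn))$ changes only when $sn$ is a hit. If this hit has
type $\alpha$, the change is $s\,m_\alpha v_\p(sn-\alpha)$.

\begin{Proposition}\label{local}
Let $\p\notin S_0$.
\begin{enumerate}
\item[a)] If $\p\in P(N)$, then $\p$ has a hit $k$ of bad type with
$0<|k|\le N+w$.
\item[b)] If $v_\p(W(n))<0$ for some $n\in\Z$, then $\p\in P(|n|+w)$.
\item[c)] Let $\beta$ be bad with $m_\beta=0$. If $k>0$ is a hit of type
$\beta$ and $v_\p(W(k-1))=0$, then $\p\in P(k+w)$.
\end{enumerate}
\end{Proposition}
\proof
By (\ref{unit}), each step from $\Phi(n)$ to $\Phi(n+1)$ is multiplication by
an element of $\GL_d(\cO_\p)$, except when $k\le n<k+w$ for a hit $k\ne0$.
These intervals are disjoint, and on each of them
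\begin{equation}\label{cross}
 \Phi(k+j)=T_j(k)\Phi(k)=T_j(k)T_w(k)^{-1}\Phi(k+w)\qquad(0\le j\le w).
\end{equation}
If $k$ has good type, then $T_j(k)$ and $T_j(k)T_w(k)^{-1}$ are integral by
(\ref{val}). Starting from $\Phi(w)=\Phi(0)=I$, we obtain a).

If $k$ has type $\alpha$, then $v_\p(\det T_w(k))=m_\alpha v_\p(k-\alpha)$ by
(\ref{val}). Summing over hits gives
\[
 v_\p(\det\Phi(k))=v_\p(W(k-1)),\qquad v_\p(\det\Phi(k+w))=v_\p(W(k))
\]
for a hit $k>0$, and $v_\p(\det\Phi(k))=v_\p(W(k))$ for a hit $k<0$. In the
situation of b), let $k$ be the hit farthest from $0$ among those between $0$
and $n$, inclusive. Then $k\neq0$ and $v_\p(W(k))=v_\p(W(n))<0$. So
$\det\Phi(k+w)$ or $\det\Phi(k)$ is not integral, which proves b).

In c) we may assume that $\Phi(k)$ is integral. Its determinant is a unit, so
$\Phi(k)\in\GL_d(\cO_\p)$. Some $T_j$ with $j\le w$ has a pole at $\beta$, and
then $T_j(k)$ is not integral by (\ref{val}). By (\ref{cross}), neither is
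$\Phi(k+j)$.
\qed

\section{Counting denominators; existence of a complete desingularization}

\subsection{Rational singularities}

\begin{Proposition}\label{rational}
Suppose that some rational element of $\cA$ is bad, and that $m_\alpha=0$ for
every irrational $\alpha\in\cA$. Then there is an integer $M\ge1$ with the
following property. For every $a$ prime to $M$, at least one of the residue
classes $a$ and $-a$ modulo $M$ is such that $\p\in P(p+w)$ for all large primes
$p$ in that class and all $\p$ above $p$.
\end{Proposition}
\proof
Suppose first that all $m_\alpha$ vanish, so that $W=1$. A bad rational $\beta$
is the type of a hit in $[1,p]$, and Proposition \ref{local}c) applies. Suppose
next that $m_0$ is the only non-zero $m_\alpha$. Then
$v_\p(W(\pm p))=\pm m_0v_\p(p)$, and Proposition \ref{local}b) applies. In both
cases $M=1$ will do.

Otherwise the set $\mathcal{B}=\{\alpha\in\cA:\alpha\ne0,\ m_\alpha\ne0\}$ is a
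non-empty subset of $\Q\setminus\Z$. Let $M$ be a common denominator of its
elements. For each $\alpha\in\mathcal{B}$ there is a unique
$\theta_\alpha\in(0,1)\cap\frac1M\Z$ with $\alpha+a\theta_\alpha\in\Z$. The
$\theta_\alpha$ are distinct, because the $\alpha$ are incongruent modulo $\Z$.
Let $\gamma\in\mathcal{B}$ be the element for which $\theta_\gamma$ is smallest.

Choose the sign $s$ with $s\,m_\gamma<0$, and let $p\equiv sa\pmod M$ be large.
For $\alpha\in\mathcal{B}$, the only hit of type $\alpha$ strictly between $0$
and $sp$ is $\alpha+sp\,\theta_\alpha$. There is no hit of type $0$ in this
range. Among these hits, $k=\gamma+sp\,\theta_\gamma$ is the one nearest to $0$.
Therefore $v_\p(W(k))=s\,m_\gamma v_\p(k-\gamma)<0$, and Proposition
\ref{local}b) applies.
\qed

\subsection{Irrational singularities}\label{secirr}

Fix $c\ge2$ such that $|bk-a|\le cN$ whenever $|k|\le N$, $N\geq1$, and
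$a/b\in\cA$ is a rational number in lowest terms. Call $\p$ {\em large} if
$p>cN$. Throughout, $N$ is sufficiently large. Then a large prime lies outside
$S_0$, has no hit of rational type with $0<|k|\le N$, and has at most one hit
of each type in $[-N,N]$. For $x\in K^*$ put
\[
 \lambda(x)=\sum_{\p\ \rm large}v_\p(x)\log\Nm\p ,
\]
where $\Nm$ is the absolute norm.

Let $\gamma\in K$ be fixed, and let $h$ be an integer with $|h|\le2N$ and
$h+\gamma\ne0$. A fixed integer multiple of $h+\gamma$ is an algebraic integer
of norm $O(N^{[K:\Q]})$. Hence $h+\gamma$ is integral at all $\p$ with $p>N$,
and
\begin{equation}\label{few}
 \sum_{\p:\ p>N}v_\p(h+\gamma)\log\Nm\p\le C\log N
\end{equation}
for a constant $C$. In particular, at most $C$ of these primes divide
$h+\gamma$. We use a single $C$ for the finitely many $\gamma$ that occur.

The next estimate is the classical one of Chebyshev and Nagell \cite{Nagell}.
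We include the proof because we need it uniformly in $n$.

\begin{Proposition}\label{nagell}
Let $\alpha\in K$ have degree $\delta$ over $\Q$, and suppose that $\alpha$ is
not a non-zero integer. Uniformly for $s=\pm1$ and $1\le n\le N$,
\[
 \sum_{k=1}^n\lambda(sk-\alpha)=[K:\Q]\Bigl(1-\frac1\delta\Bigr)n\log N+O(N).
\]
\end{Proposition}
\proof
Let $f\in\Z[z]$ be the primitive minimal polynomial of $\alpha$, and put
$F=\prod_{k=1}^n|f(sk)|$. Taking norms, we see that the left-hand side equals
\[
 \frac{[K:\Q]}{\delta}\sum_{p>cN}v_p(F)\log p .
\]
We have $\log F=\delta\log n!+O(n)=\delta n\log N+O(N)$.

Let $r(p)$ be the number of roots of $f$ modulo $p$. If $p$ divides neither the
leading coefficient nor the discriminant of $f$, then $f$ has $r(p)$ roots
modulo every power of $p$. For such $p\le cN$ it follows that
\[
 v_p(F)=\frac{r(p)\,n}{p}+O\Bigl(\frac{N}{p^2}+\frac{\log N}{\log p}\Bigr).
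\]
For each of the finitely many other primes, the number of roots modulo $p^j$ is
bounded in $j$, so $v_p(F)=O(N)$. We now use Chebyshev's bound
$\pi(x)=O(x/\log x)$ and Mertens' theorem for $\Q(\alpha)$, in the form
$\sum_{p\le x}r(p)(\log p)/p=\log x+O(1)$. They give
$\sum_{p\le cN}v_p(F)\log p=n\log N+O(N)$. Subtracting this from $\log F$
proves the claim.
\qed

\begin{Proposition}\label{irrational}
If some irrational element of $\cA$ is bad, then $\omega(N)\ge c_0N$ for some
$c_0>0$ and all large $N$.
\end{Proposition}
\proof
Let $\beta\in\cA$ be irrational and bad; if possible, choose it with
$m_\beta\ne0$. For $s=\pm1$ let $Q_s$ be the set of large primes that have a
hit $k$ of type $\beta$ with $N/4<sk\le N/2$. By Proposition \ref{nagell},
\[
 \sum_{N/4<sk\le N/2}\lambda(k-\beta)\ge\tfrac18N\log N-O(N).
\]
Each prime of $Q_s$ occurs in just one term of this sum, and by (\ref{few}) it
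contributes at most $C\log N$. Thus $\#Q_s\ge c_1N$, where $c_1=1/(9C)$.

{\em Case 1: $m_\beta=0$.} By the choice of $\beta$, we have $m_\alpha=0$ for
all irrational $\alpha$. The hits of a large prime in $[1,N]$ all have
irrational type, so $v_\p(W(n))=0$ for $0\le n\le N$. Proposition
\ref{local}c) gives $Q_1\subset P(N)$.

{\em Case 2: $m_\beta\ne0$.} Put
$\mu=\sum_{\alpha\in\cA}m_\alpha(1-1/\deg\alpha)$, and choose $s$ with
$s\mu\le0$. By Proposition \ref{nagell} there is a constant $C_1$ such that
\begin{equation}\label{signed}
 \lambda(W(sn))=s\mu\,[K:\Q]\,n\log N+O(N)\le C_1N\qquad(1\le n\le N).
\end{equation}
So the large primes cannot contribute much more to the numerator of $W(sn)$
than to its denominator. We show next that for some $n$ their total
contribution is of order $N\log N$.

Fix $\eta\in(0,1/4)$ with $2\eta\,C\,\#\cA\le c_1/2$, and put
$\ell=\lfloor\eta N\rfloor$. Let $\p\in Q_s$, and let $k$ be its hit of type
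$\beta$ from the definition of $Q_s$. Call $\p$ {\em crowded} if it has another
hit $k+h$ with $0<|h|\le\ell$. If that hit has type $\alpha$, then $\p$ divides
the non-zero number $h+\beta-\alpha$, which does not depend on $k$. By
(\ref{few}) there are at most $2\ell\,C\,\#\cA\le c_1N/2$ crowded primes.

Suppose that $\p\in Q_s$ is not crowded. Then $v_\p(W(sn))$ is constant on each
of the ranges $|k|-\ell\le n<|k|$ and $|k|\le n<|k|+\ell$, both of which lie in
$[1,N]$. The two constants differ by $s\,m_\beta v_\p(k-\beta)\ne0$. Hence
$v_\p(W(sn))\ne0$ for at least $\ell$ values of $n\in[1,N]$. Summing over these
primes, we get
\[
 \sum_{n=1}^N\ \sum_{\p\ \rm large}|v_\p(W(sn))|\log\Nm\p
 \ \ge\ \tfrac12c_1N\,\ell\log N .
\]
For some $n\le N$ the inner sum is therefore at least $\frac12c_1\ell\log N$.
Subtracting (\ref{signed}) for this $n$ and dividing by $2$, we obtain
\[
 \sum_{\p\ \rm large}\max\{0,-v_\p(W(sn))\}\log\Nm\p
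 \ \ge\ \tfrac14c_1\ell\log N-\tfrac12C_1N .
\]
A large prime has at most one hit of each type in $[-N,N]$. By (\ref{few}), each
term on the left is therefore at most $C\sum_\alpha|m_\alpha|\log N$. So at
least $c_2N$ terms are non-zero, for a constant $c_2>0$. The corresponding
primes lie in $P(N+w)$ by Proposition \ref{local}b).
\qed

\subsection{Operators over a number field}

\begin{Theorem}\label{main}
(The main theorem.) Let $K$ be a number field and $L\in K[z,E]$.
\begin{enumerate}
\item[a)] If all singularities of $L$ are apparent, then $P$ is finite.
\item[b)] If $L$ has non-apparent singularities and they are all rational, then
$\omega(N)\asymp N/\log N$. Moreover, the rational primes $p$ such that every
$\p$ above $p$ lies in $P$ have lower density at least $1/2$.
\item[c)] If $L$ has an irrational non-apparent singularity, then
$\omega(N)\asymp N$.
\end{enumerate}
In particular, $L$ has a complete $lt$-desingularization if and only if it is
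smooth, and this holds as soon as $\liminf\omega(N)(\log N)/N=0$.
\end{Theorem}
\proof
We may assume $\cA\subset K$. By Proposition \ref{classes}, the three cases are
those in which there is no bad element, there are bad elements and all are
rational, or there is an irrational bad element.

By Proposition \ref{local}a), every prime of $P(N)\setminus S_0$ divides a
number $k-\alpha$ with $\alpha$ bad and $0<|k|\le N+w$. This proves a). There
are $O(N/\log N)$ prime ideals with $p=O(N)$, and these are the only ones that
occur when $\alpha$ is rational. For arbitrary $\alpha$, the primes with $p>N$
number $O(N)$ by (\ref{few}). This proves the upper bounds in b) and c).

In case b), every irrational $\alpha\in\cA$ is good and so has $m_\alpha=0$.
Proposition \ref{rational} applies to at least half of the invertible residue
classes modulo $M$. The lower bound and the density statement now follow from
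the prime number theorem for arithmetic progressions. The lower bound in c) is
Proposition \ref{irrational}. The last assertion follows from a)--c) and
\cite[Theorem 4]{ABH}.
\qed

\begin{Example}
The density $1/2$ in b) is optimal. For $L=(3z+2)E-(3z+1)$ we can take
\[
 u_1(n)=v_1(-n)=\prod_{k=1}^n\frac{3k-2}{3k-1}.
\]
A prime $p\equiv2\pmod3$ divides the denominator when $3n-1=p$. Let $q$ be a
power of a prime $p\equiv1\pmod3$. The first $k$ with $q\mid3k-2$ is $(q+2)/3$,
which precedes the first $k$ with $q\mid3k-1$, namely $(2q+1)/3$. So $p$ divides
no denominator, and $P$ is exactly the set of primes $p\equiv2\pmod 3$. An
example of case c) is $(z^2+2z+2)E-(z^2+1)$, with solution $1/(z^2+1)$.
\end{Example}

\subsection{Operators with complex coefficients}

To pass from number fields to $\C$ we need a specialization that keeps distinct
classes modulo $\Z$ apart.

\begin{Proposition}\label{special}
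Let $R\subset\C$ be a finitely generated ring and
$t_1,\dots,t_r\in R\setminus\Z$. There is a ring homomorphism
$\varphi:R\to\Qb$ with $\varphi(t_i)\notin\Z$ for all $i$.
\end{Proposition}
\proof
By Noether normalization, the algebra $\Qb[R]\subset\C$ is integral over a
polynomial ring $\Qb[x]$, where $x=(x_1,\dots,x_e)$. The minimal polynomial
$F_i(x,t)$ of $t_i$ over $\Qb(x)$ has coefficients in $\Qb[x]$. It is
irreducible and $t_i\notin\Z$, so $F_i(x,n)\ne0$ for all $n\in\Z$. The
polynomials $F_i(x,n)$ have coefficients in a single number field $K_0$, and
their degrees are bounded by some $D$.

Choose successively $\xi_j\in\Qb$ of degree greater than $D$ over
$K_0(\xi_1,\dots,\xi_{j-1})$. Then $F_i(\xi,n)\ne0$ for all $i$ and $n$. By
integrality, $x\mapsto\xi$ extends to a homomorphism of $\Qb$-algebras
$\varphi:\Qb[R]\to\Qb$. Since $\varphi(t_i)$ is a root of $F_i(\xi,t)$, it is
not an integer.
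\qed

\begin{Theorem}\label{complex}
An operator $L\in\C[z,E]$ has a complete $lt$-desingularization if and only if
all terms of the $u_i$ and $v_i$ lie in a finitely generated subring of $\C$.
\end{Theorem}
\proof
Given a complete $lt$-desingularization, take the ring generated by the
coefficients of its polynomials, the inverses of its two constant end
coefficients, and sufficiently many initial terms. It contains all the terms.

Conversely, suppose that a finitely generated ring $R$ contains the entries of
all $\Phi(n)$, and that $\beta\in\cA$ is bad. Enlarge $R$ so that it contains
$\cA$, the coefficients of the $a_i$, and the inverses of the leading
coefficients of $a_0$ and $a_d$. For each factorization (\ref{factor}), now
taken over $\C$, adjoin also the coefficients of $g_1$ and $g_2$ and the
inverse of $g_1(\alpha)g_2(\alpha)$. Apply Proposition \ref{special} to the
differences of distinct elements of $\cA$, and let $L^\varphi$ be the image of
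$L$.

The operator $L^\varphi$ has order $d$. Its end coefficients are non-zero, and
their roots lie in $\varphi(\cA)+\{0,\dots,w-1\}$. The elements
$\varphi(\alpha)$ are pairwise incongruent modulo $\Z$. After clearing
denominators, the factorizations (\ref{factor}) are identities in $R[z]$, so
they specialize with the same exponents $e$. Hence $\varphi(\beta)$ is bad for
$L^\varphi$.

We have $\varphi(a_0(n)a_d(n))\ne0$ for all integers $n\notin[0,w)$. It follows
that the matrices $\Phi(n)$ of $L^\varphi$ are the $\varphi(\Phi(n))$. Their
entries lie in $\varphi(R)$, a finitely generated subring of a number field, so
only finitely many primes occur in their denominators. This contradicts
Proposition \ref{irrational} if $L^\varphi$ has an irrational bad element, and
Proposition \ref{rational} otherwise. Thus $L$ has no bad element, and all its
singularities are apparent.
\qed

\subsection{A desingularization with integer-valued coefficients}

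A complete desingularization may have primes in its denominators that the
solutions do not require. We show that these primes can always be avoided. Let
$K$ be a number field, $S$ a finite set of prime ideals, and $\cO_S$ the ring
of $S$-integers. Put
\[
 \cI=\{q\in K[z]: q(\Z)\subset\cO_S\}.
\]

\begin{Theorem}\label{integral}
For $L\in K[z,E]$ the following are equivalent.
\begin{enumerate}
\item[a)] There is $D\in K^*$ such that all $Du_i(n)$ and $Dv_i(n)$ lie in
$\cO_S$.
\item[b)] $L$ has a left multiple with coefficients in $\cI$ whose leading
coefficient and coefficient of $E^0$ are both $1$.
\end{enumerate}
\end{Theorem}
\proof
Under b), every term is an $\cO_S$-linear combination of finitely many initial
terms, which gives a). Now assume a).

{\em Step 1: a system without singularities.} The row $\rho_k$, for $k\ge0$,
lists the coefficients of the remainder of $E^k$ on right division by $L$. So
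an operator $\sum q_kE^k$ with polynomial $q_k$ is a left multiple of $L$ if and
only if $\sum q_k\rho_k=0$. The map $\tau:\nu(z)\mapsto\nu(z+1)A(z)$ on rows is
a semilinear bijection that sends $\rho_k$ to $\rho_{k+1}$. Applying its powers,
we can shift any such relation.

By Theorem \ref{main}, $L$ has a complete $lt$-desingularization. The relation
$\sum q_k\rho_k=0$ is $K$-linear in the coefficients of the $q_k$, so there is
one over $K$. Let $m$ be its order. Then any $m$ consecutive rows $\rho_k$
generate the module $\cM=\sum_{k\in\Z}K[z]\rho_k$. Since
$\rho_0,\dots,\rho_{d-1}$ are the unit vectors, $\cM$ is free of rank $d$ and
contains $K[z]^d$.

Let $G$ be a matrix whose rows form a basis of $\cM$. Then $G^{-1}$ is
polynomial. Put
\[
 c_k=\rho_kG^{-1}\in K[z]^d,\qquad B_k(z)=G(z+k)T_k(z)G(z)^{-1}.
\]
As $\tau$ maps $\cM$ onto itself, $B_k\in\GL_d(K[z])$. Thus $\det B_1$ is a
constant $\Delta$, and $\det B_k=\Delta^k$. From (\ref{cocycle}) we get
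\begin{equation}\label{cB}
 B_{j+k}(z)=B_j(z+k)B_k(z),\qquad c_{j+k}(z)=c_j(z+k)B_k(z).
\end{equation}
The rows $c_1,\dots,c_m$ generate $K[z]^d$, so there are polynomial columns
$H_j$ with
\begin{equation}\label{H}
 I=\sum_{j=1}^mH_j(z)c_j(z),\qquad\mbox{whence}\qquad
 B_k(z)=\sum_{j=1}^mH_j(z+k)c_{j+k}(z).
\end{equation}

{\em Step 2: uniform bounds.} Fix $\p\notin S$. Let $K_\p$ be the completion,
$\widehat\cO$ its valuation ring, and $|\cdot|$ its absolute value. By a), the
rows $c_k(w)$ for $k\ge0$ and $c_k(0)$ for $k\le0$ are bounded in $K_\p^d$. By
(\ref{H}), so are the matrices $B_k(w)$ for $k\ge0$ and $B_k(0)$ for $k\le0$.
By (\ref{cB}), $B_k(0)$ is bounded for $k\in\Z$. Hence $|\Delta|=1$, and the
inverses $B_k(0)^{-1}$ are bounded too. Therefore
\[
 c_k(n)=c_0(n+k)\,B_{n+k}(0)\,B_n(0)^{-1}
\]
is bounded uniformly in $k,n\in\Z$. By continuity, $c_k(x)$ is bounded
uniformly in $k\in\Z$ and $x\in\Z_p$.

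{\em Step 3: a relation at every point.} For $x\in\Z_p$ put
$\Lambda(x)=\sum_{k\ge0}\widehat\cO\,c_k(x)$. By Step 2 and (\ref{H}), this is a
lattice in $K_\p^d$. Its volume is
\[
 \vol\Lambda(x)=\max_{k_1,\dots,k_d\ge0}
 \bigl|\det\bigl(c_{k_1}(x),\dots,c_{k_d}(x)\bigr)\bigr| .
\]
These volumes are bounded above and lie in a discrete subgroup of the positive
reals, so they attain a maximum $V$. The absolute value of a continuous
function is locally constant where it is non-zero. Hence the volume equals $V$
on a non-empty open set $U\subset\Z_p$. By (\ref{cB}),
\[
 \Lambda(x+1)B_1(x)=\sum_{k\ge1}\widehat\cO\,c_k(x)\subset\Lambda(x),
\]
and so $\vol\Lambda(x+1)\le\vol\Lambda(x)$. For every $x$ there is $j\in\N$ with
$x+j\in U$. It follows that the volume is $V$ everywhere, and the inclusion
above is an equality. In particular
$c_0(x)\in\sum_{k\ge1}\widehat\cO\,c_k(x)$ for every $x\in\Z_p$.

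{\em Step 4: a polynomial relation.} Choose $\e>0$ such that the entries of all
$H_j$ have absolute value at most $1/\e$ on $\Z_p$. The relation found at a
point in Step 3 holds with error less than $\e$ in a neighbourhood of that
point. By compactness there are $m'\ge m$ and locally constant functions
$\psi_1,\dots,\psi_{m'}:\Z_p\to\widehat\cO$ such that the entries of
\[
 \zeta=c_0-\sum_{k=1}^{m'}\psi_kc_k
\]
have absolute value less than $\e$ on $\Z_p$. A continuous function
$\Z_p\to K_\p$ is a uniform limit of polynomials \cite{Mahler}, and $K$ is dense
in $K_\p$. We may therefore replace the $\psi_k$ by polynomials in $K[z]$ while
keeping this bound and the condition $\psi_k(\Z_p)\subset\widehat\cO$.

Now $\zeta\in K[z]^d$, and $\zeta=\sum_{j=1}^m(\zeta H_j)c_j$ by (\ref{H}). Put
$q_k=\psi_k+\zeta H_k$, where $H_k=0$ for $k>m$. Then
$\rho_0=\sum_{k=1}^{m'}q_k\rho_k$, and all values of the $q_k$ on $\Z$ are
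$\p$-integral.

{\em Step 5: all primes at once.} The set
$J=\{b\in\cO_S: b\rho_0\in\sum_{k\ge1}\cI\rho_k\}$ is an ideal of $\cO_S$. The
values of a polynomial on $\Z$ are integer combinations of finitely many of
them. So, for the $q_k$ of Step 4, there is $b\in\cO_S\setminus\p\cO_S$ with all
$bq_k\in\cI$. Hence $J$ lies in no maximal ideal, and $1\in J$. This gives a
left multiple $L_t$ with coefficients in $\cI$ whose coefficient of $E^0$ is
$1$.

Steps 3--5 apply equally to the indices $k\le0$, with $x-1$ in place of $x+1$,
because $-\N$ is also dense in $\Z_p$ and $c_{-m},\dots,c_{-1}$ also generate
$K[z]^d$. They give $\rho_0\in\sum_{k\le-1}\cI\rho_k$. After a shift, this is a
monic left multiple $L_l$ with coefficients in $\cI$. As in the proof of
\cite[Theorem 4]{ABH}, the operator $L_t+E^jL_l$ with $j>\ord L_t$ has both
required properties.
\qed

\begin{Example}
For $K=\Q$ and $S=\emptyset$, the ring $\cI$ cannot be replaced by $\Z[z]$. The
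operator $L=E^2-\binom z2E-1$ satisfies b), and so it satisfies a). The $2$-adic
Gauss valuation $v$ on $\Q(z)$ is invariant under the shift. Taking the minimum
over coefficients therefore extends it to $\Q(z)[E]$ with
$v(RL)=v(R)+v(L)$. If $RL$ is monic, then $R$ is monic and $v(R)\le0$. Since
$v(L)=-1$, the operator $RL$ does not lie in $\Z[z][E]$.
\end{Example}

\section{An application, related work, and a density question}\label{last}

\subsection{An application: locating the primes}\label{appl}

Suppose that all $m_\alpha$ vanish, which means that $a_0/a_d$ is a constant
multiple of $q(z+1)/q(z)$ for a rational function $q$. Take $K\supset\cA$. Then
$W=1$, and parts a) and c) of Proposition \ref{local} describe $P$ completely.
With finitely many exceptions, $\p\in P$ if and only if some non-apparent
singularity is congruent to an integer modulo $\p$. Moreover, the sequences
$u_i$ alone produce all these primes.

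Consider for instance Ap\'ery's operator
\[
 (z+2)^3E^2-(2z+3)(17z^2+51z+39)E+(z+1)^3 .
\]
The expression for $y(-1+\e)$ in terms of $y(\e)$ and $y(1+\e)$ has a pole at
$\e=0$, so the $t$-singularity $-1$ is not apparent. Hence all but finitely many
primes occur in the denominators of $u_1$ and $u_2$. On the other hand, the
Ap\'ery numbers form an integer solution to the right, and the symmetry
$n\mapsto-1-n$ turns them into an integer solution to the left. In Theorem
\ref{main}, therefore, the two bases cannot be replaced by one solution on each
side.

Nor can one side be omitted. The solutions to the right of
\[
 (1+16z)^2E^2-(224+512z)E-(z+1)(17+16z)^2
\]
have bounded denominators \cite[Section 4.1]{ABH}. Here $m_0=1$ is the only
non-zero $m_\alpha$. By the proof of Proposition \ref{rational}, all but
finitely many primes occur in the denominators of the solutions to the left.

\subsection{Earlier results on singularities and on denominators}

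Desingularization of difference operators was introduced in \cite{AvH}. After
\cite{ABH}, order bounds and the partial removal of factors were obtained in
\cite{CJKS}, and a method based on least common left multiples in \cite{CKS}.
The matrix $T_w$ near a point of $\cA$ underlies the valuation growths of van
Hoeij \cite{vH}. Barkatou and Jaroschek \cite{BJ} desingularize systems by
polynomial changes of basis; the system $B_1$ in the proof of Theorem
\ref{integral} is of this kind. In characteristic $p$, Zhou and van Hoeij
\cite{ZvH} recover the non-removable singularities, up to shifts, from the
$p$-curvature.

The work closest to Theorem \ref{integral} is that of Zhang \cite{Zhang}, who
computes a desingularization in $\Z[z][E]$ whose leading coefficient has minimal
content. Example 2 shows that this content can exceed $1$ even when the
solutions are integral in both directions.

For $d=1$ the solutions are hypergeometric terms, and much is known about their
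denominators. The ordering of hits in Proposition \ref{rational} is the device
behind Christol's integrality criterion \cite{Christol}. Galochkin \cite{Gal}
determined when a hypergeometric series with algebraic parameters is a
$G$-function, and Rivoal \cite{Rivoal} reproved his result with the
Andr\'e--Chudnovsky--Katz theorem. The qualitative conjecture for $d=1$ is close
to these results, and we claim no novelty for that special case. Kenison et
al.\ \cite{Ken} use prime divisors to bound from below the heights of certain
hypergeometric terms, mainly with quadratic parameters. For particular
recurrences of higher order, the primes in the denominators are studied in
\cite{Mat,Zan}.

\subsection{A density question}

Theorem \ref{main} counts primes according to the index at which they first
appear. One may also count them according to their size.

\medskip
\noindent{\bf Conjecture:} If $L\in\Q[z,E]$ is not smooth, then $P$ has positive
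lower density.
\medskip

This is true whenever $m_\alpha=0$ for all irrational $\alpha\in\cA$. If there
is a bad rational element, it follows from Proposition \ref{rational}.
Otherwise all $m_\alpha$ vanish. Then, by Section \ref{appl}, $P$ contains all
but finitely many of the primes that split completely in $\Q(\cA)$.

We cannot prove the conjecture in general, because the primes found in
Proposition \ref{irrational} may be as large as a power of $N$. For
$L=f(z+\frac12)E-f(z)$ with $f=z^3-2$, membership in $P$ depends on where the
roots of $f$ modulo $p$ and its powers lie. As far as we know, equidistribution
of roots modulo primes has been established only for quadratic polynomials
\cite{DFI,Toth}.

\section*{Appendix: One-Sided Case}

Integrality to the right does not even imply a complete $l$-desingularization.
The operator $(2z+1)E-(4z+1)(4z+3)$ has the integer solution
$(2n+1)(2n+3)\cdots(4n-1)$, although its $l$-singularity $1/2$ is not apparent.
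A one-sided criterion does hold if the starting point is allowed to vary.

\begin{Theorem}
Let $K$ be a number field and $L\in K[z,E]$. The following are equivalent.
\begin{enumerate}
\item[a)] $L$ has a complete $l$-desingularization.
\item[b)] For every algebraic number $x$ such that $a_0a_d$ has no root in
$x+\Z$, only finitely many prime ideals of $K(x)$ occur in the denominators of
the matrices $T_n(x)$, $n\ge0$.
\end{enumerate}
\end{Theorem}
\proof
Under a), there is a monic left multiple over $K$. It is satisfied by the rows
$\rho_n(x)$ for large $n$, and b) follows.

Suppose that a) fails. By Proposition \ref{classes}a), some $T_i$ with
$0\le i\le w$ has a pole at some $\beta\in\cA$. Choose a quadratic irrational
$\theta\notin K(\cA)$, and replace $K$ by $K(\cA,\theta)$. For an integer
$M\ge1$, to be chosen later, put
\[
 x_j=\beta+\frac{j+\theta}{M}\qquad(1\le j\le M).
\]
No root of $a_0a_d$ lies in $x_j+\Z$.

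Apply Proposition \ref{nagell} and (\ref{few}) to $-\theta$, with $MN$ in place
of $N$. For large $N$ they give at least $c_1MN$ primes with $p>2MN$ that divide
one of the numbers $n+\theta$, $1\le n\le MN$. Discard those that divide a
non-zero number $h+\beta-\alpha$ with $\alpha\in\cA$ and $|h|\le N+w$. By
(\ref{few}), at most $C_2N$ primes are discarded. The positive constants $c_1$
and $C_2$ do not depend on $M$, so we can fix $M>C_2/c_1$.

Let $\p$ be one of the remaining primes, and let $\p$ divide $Mk+j+\theta$,
where $0\le k<N$ and $1\le j\le M$. Then $x_j+k\equiv\beta\pmod\p$. Suppose that
$x_j+k'\equiv\alpha+i'\pmod\p$ with $0\le k'<k$, $\alpha\in\cA$ and $0\le i'<w$.
Then $\p$ divides the non-zero number $(k'-k-i')+\beta-\alpha$, which has been
excluded. So $T_k(x_j)\in\GL_d(\cO_\p)$ by (\ref{unit}). By (\ref{val}),
$T_i(x_j+k)$ is not integral, and hence neither is
$T_{k+i}(x_j)=T_i(x_j+k)T_k(x_j)$.

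For every large $N$, the points $x_1,\dots,x_M$ thus produce at least
$(c_1M-C_2)N$ primes in denominators. One of these points violates b).
\qed

\end{document}
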